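# The least multiplicity of a translative tiling by a convex polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the least multiplicity with which a convex $2m$-gon can tile the plane by translations is exactly $1^2+2^2+\dots+\lfloor m/2\rfloor^2$. The best previous general lower bound was linear in $m$. We also prove that, for every convex domain, the least translative multiplicity equals the least lattice multiplicity. More precisely, the translative multiplicities are exactly the sums of lattice multiplicities. It follows that $k$-fold translative tiles and $k$-fold lattice tiles coincide for $k\le10$. We show that they differ for $k=20$.

## 1. Introduction

Let $P\subset\mathbb R^2$ be a convex domain (compact, with nonempty interior) and let $X$ be a locally finite multiset. We call $P+X$ a *$k$-fold translative tiling* if almost every point lies in exactly $k$ of the translates $P+x$, $x\in X$. If $X$ is a lattice, it is a *$k$-fold lattice tiling*. Lattices always have rank two.

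Let $\mathcal K(P)$ and $\mathcal K^*(P)$ be the sets of positive integers $k$ for which $P$ has a $k$-fold translative tiling and a $k$-fold lattice tiling, respectively. Put
$$\tau(P)=\min\mathcal K(P),\qquad \tau^*(P)=\min\mathcal K^*(P),$$
with $\min\emptyset=\infty$. If $\tau(P)<\infty$, then $P$ is a centrally symmetric polygon [3]; see also [5, Appendix]. We write $P_{2m}$ for a centrally symmetric convex $2m$-gon.

### Previous results

Yang and Zong [7] proved that $\tau(P_{2m})\ge m-1$ for even $m$ and $\tau(P_{2m})\ge m-2$ for odd $m$. They also proved that $\tau(P_{2m})\ge5$ for $m\ge4$, with equality for certain octagons and decagons, and that $\tau(P_{12})\ge6$. Zong [10] proved $\tau^*(P_{12})\ge7$ and $\tau(P_{14})\ge7$.

To my knowledge these are the best lower bounds in the literature, and the minimum of $\tau(P_{2m})$ or of $\tau^*(P_{2m})$ was not known for any $m\ge6$. For lattice tilings only, a bound of order $m^3$ with a non-sharp constant can be deduced from Bolle's criterion [2] and Andrews' theorem [1].

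Zong classified the fivefold and sixfold lattice tiles [9, 10]. Yang and Zong [8] showed that every fivefold translative tile is a fivefold lattice tile. Building on Kolountzakis [4], Liu [5] and Yang [6] independently proved that $\tau(P)<\infty$ implies $\tau^*(P)<\infty$. Their results give no control of the multiplicity, and Yang [6] remarks that very little is known about the relation between $\tau$ and $\tau^*$, even in the plane.

### New results

Put
$$S(n)=1^2+2^2+\dots+n^2=\frac{n^3-n}{3}+\frac{n(n+1)}2 .$$

**Theorem 1.** *For every $m\ge2$ and every $P_{2m}$,*
$$\tau(P_{2m})\ge S(\lfloor m/2\rfloor)=\begin{cases}m(m+1)(m+2)/24,& m\text{ even},\\ (m-1)m(m+1)/24,& m\text{ odd}.\end{cases}$$
*For every $m\ge2$, some $P_{2m}$ has a lattice tiling with exactly this multiplicity.*

| Number of sides | 8, 10 | 12, 14 | 16, 18 | 20, 22 | $2m\to\infty$ |
|---|---|---|---|---|---|
| Previous lower bound for $\tau$ | 5 | 6, 7 | 7 | 9 | $\sim m$ |
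| Exact minimum | 5 | 14 | 30 | 55 | $\sim m^3/24$ |

**Theorem 2.** *For every convex domain $P$ in the plane, $\mathcal K(P)$ is the additive semigroup generated by $\mathcal K^*(P)$. In particular,*
$$\tau(P)=\tau^*(P).$$

The proof also gives an explicit finite set of generators; see (10).

**Theorem 3.** *For $k\le10$, every convex $k$-fold translative tile of the plane is a $k$-fold lattice tile. There is a convex octagon that is a $20$-fold translative tile but not a $20$-fold lattice tile.*

In particular, Zong's classification of the sixfold lattice tiles also classifies the sixfold translative tiles.

Sections 3 and 4 prove Theorem 1 for lattice tilings. Section 5 proves Theorem 2, which completes the proof of Theorem 1. Section 6 proves Theorem 3. None of the earlier lower bounds or classifications is used.

## 2. Notation and quoted results

Let $P=-P$ be a convex $2m$-gon. Let $v_0,v_1,\dots,v_m=-v_0$ be consecutive vertices in counterclockwise order. For $1\le j\le m$ put
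$$E_j=[v_{j-1},v_j],\qquad e_j=v_j-v_{j-1},\qquad t_j=v_j+v_{j-1}.$$
The edge opposite to $E_j$ is $-E_j=E_j-t_j$. Throughout, $w=2v_0$.

We use two published results.

**Bolle's criterion** ([2], in the form stated in [5]). *For a lattice $\Lambda$, the family $P+\Lambda$ is a multiple tiling if and only if, for each $j$,*
$$t_j\in\Lambda,\qquad\text{or}\qquad e_j\in\Lambda\ \text{ and }\ t_j\in\Lambda+\mathbb Re_j. \tag{1}$$
The multiplicity is then $\operatorname{area}(P)/\det\Lambda$.

**Liu's periodicity theorem** [5]. *If the convex polygon $P$ is not a parallelogram and $P+X$ is a multiple tiling, then the multiset $X$ is invariant under some lattice.*

For vectors $a,b$ write $\Pi(a,b)=[0,a]+[0,b]$. We need the standard dissection of a zonogon into parallelograms. Let $g_1,\dots,g_q$ be nonzero vectors whose arguments are nondecreasing and lie in an interval of length less than $\pi$. Up to null sets, $Z=\sum_i[0,g_i]$ is the disjoint union of the possibly degenerate parallelograms
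$$R_{ij}=g_{i+1}+\dots+g_{j-1}+\Pi(g_i,g_j),\qquad i<j. \tag{2}$$
Indeed, adding $[0,g_j]$ to $\sum_{i<j}[0,g_i]$ sweeps the boundary segments $g_{i+1}+\dots+g_{j-1}+[0,g_i]$, $i<j$, along $g_j$. In particular,
$$\operatorname{area}(Z)=\sum_{i<j}\det(g_i,g_j). \tag{3}$$

For a possibly degenerate convex polygon $C$, let
$$\omega_C(x)=\lim_{\rho\to0}\frac{\operatorname{area}(C\cap B(x,\rho))}{\pi\rho^2}.$$
If $C$ is degenerate, then $\omega_C=0$. Otherwise $\omega_C$ equals $1$ in the interior, $1/2$ in the relative interior of an edge, and $\theta/2\pi$ at a vertex with angle $\theta$. If $C+\Lambda$ is a $k$-fold tiling, averaging over a small disc about any point $z$ gives the solid angle identity (compare [3])
$$\sum_{x\in z+\Lambda}\omega_C(x)=k. \tag{4}$$

## 3. The lower bound for lattice tilings

**Proposition 4.** *If $P_{2m}+\Lambda$ is a $k$-fold lattice tiling, then $k\ge S(\lfloor m/2\rfloor)$.*

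The idea is to choose the coset in (4) so that about a quarter of all triples of edges contribute one point each. The contribution of a triple comes from the next lemma. For nonzero vectors $a,b,c$ define
$$W(a,b,c)=\omega_{\Pi(b,c)}(-a)+\omega_{\Pi(a,c)}(-b)+\omega_{\Pi(a,b)}(-c).$$

**Lemma 5.**

(i) *If $a,b,c$ are pairwise nonparallel and satisfy a linear relation with positive coefficients, then $W(a,b,c)\ge1$.*

(ii) *If $a,b$ point in opposite directions and $c$ is not parallel to them, then $W(a,b,c)\ge1/2$.*

*Proof.* (i) After relabelling and dividing by the largest coefficient, we have $\alpha a+\beta b+c=0$ with $0<\alpha\le\beta\le1$.

If $\beta<1$, then $-c$ is an interior point of $\Pi(a,b)$.

If $\alpha<\beta=1$, then $-c=\alpha a+b$ and $-b=\alpha a+c$ lie in the relative interiors of edges of $\Pi(a,b)$ and $\Pi(a,c)$, respectively. Each contributes $1/2$.

If $\alpha=\beta=1$, each of the three points is the vertex opposite to $0$ in its parallelogram. The angles there are $\angle(b,c)$, $\angle(a,c)$ and $\angle(a,b)$, and their sum is $2\pi$.

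(ii) We may assume $-a=\lambda b$ with $0<\lambda\le1$. If $\lambda<1$, then $-a$ lies in the relative interior of an edge of $\Pi(b,c)$. If $\lambda=1$, then $-a=b$ and $-b=a$ are vertices of $\Pi(b,c)$ and $\Pi(a,c)$. The angles there are $\pi-\angle(b,c)$ and $\pi-\angle(a,c)$, and their sum is $\pi$. ∎

*Proof of Proposition 4.* Put $n=\lfloor m/2\rfloor$. Since $S(1)=1$, we may assume $n\ge2$. All congruences are modulo $\Lambda$.

**Step 1: subdividing edges.** Suppose $t_j\notin\Lambda$. By (1), $e_j\in\Lambda$ and $t_j+se_j\in\Lambda$ for some $s\in(0,1)$. The point $u=v_{j-1}+se_j$ lies in the relative interior of $E_j$, and
$$u+v_j=t_j+se_j\in\Lambda,\qquad u+v_{j-1}=t_j+(s-1)e_j\in\Lambda .$$
Split $E_j$ at $u$.

Let $r$ be the number of split edges among $E_1,\dots,E_m$, and put $q=m+r$. We obtain consecutive boundary points $u_0=v_0,u_1,\dots,u_q=-v_0$ with $u_{i-1}+u_i\in\Lambda$ for every $i$. Thus $u_i\equiv(-1)^iu_0$. Put
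$$g_i=u_i-u_{i-1},\qquad a_i=(-1)^ig_i\qquad(1\le i\le q).$$
Then
$$g_i\equiv(-1)^iw,\qquad a_i\equiv w. \tag{5}$$

Two of the $g_i$ are parallel only if they are the two parts $g_i,g_{i+1}$ of a split edge. We then call $\{i,i+1\}$ a *split pair*. The split pairs are disjoint, and for each of them $a_i$ and $a_{i+1}$ point in opposite directions. In particular, $a_1,\dots,a_q$ are distinct.

**Step 2: moving the parallelograms to the origin.** The polygon $Z=\sum_i[0,g_i]$ is a translate of $P$. For even $i$ we have $[0,g_i]=[0,a_i]$, and for odd $i$ we have $[0,g_i]=g_i+[0,a_i]$. Hence the parallelogram (2) is
$$R_{ij}=s_{ij}+\Pi(a_i,a_j),\qquad s_{ij}=g_{i'}+g_{i'+1}+\dots+g_{j'},$$
where $i'$ and $j'$ are the smallest and the largest odd integer in $[i,j]$. By (5), $s_{ij}\equiv-w$ for all $i<j$.

Apply (4) to $Z$ with $z=-2w$. The dissection (2) gives
$$k=\sum_{i<j}\ \sum_{x\in-w+\Lambda}\omega_{\Pi(a_i,a_j)}(x). \tag{6}$$
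The points $-a_l$ are distinct and lie in $-w+\Lambda$. Keeping only the terms $x=-a_l$ with $l\ne i,j$, we get
$$k\ge\sum_{i<j<l}W(a_i,a_j,a_l). \tag{7}$$

**Step 3: alternating triples.** Call $i<j<l$ *alternating* if $j-i$ and $l-j$ are both odd. Suppose such a triple contains no split pair. Then $g_j$ is a positive combination of $g_i$ and $g_l$, so $a_i,a_j,a_l$ satisfy a positive linear relation. By Lemma 5(i), the triple contributes at least $1$ to (7).

There are $\lfloor j/2\rfloor\lfloor(q+1-j)/2\rfloor$ alternating triples with middle index $j$. Summing separately over even and odd $j$, the total number of alternating triples is
$$\binom{h+2}3+\binom{h+1}3=S(h)\quad\text{if }q=2h+1,\qquad 2\binom{h+1}3=\frac{h^3-h}3\quad\text{if }q=2h.$$

**Step 4: the case $q=2h+1$.** A split pair $\{i,i+1\}$ lies in $2h-1$ triples. Of these, $\lfloor i/2\rfloor+\lfloor(q-i)/2\rfloor=h$ are alternating. No triple contains two split pairs. By (7) and both parts of Lemma 5,
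$$k\ge S(h)-rh+\frac{r(2h-1)}2=S(h)-\frac r2 .$$
Now $k$ is an integer, and $m=2h+1-r$ gives $n=h-\lfloor r/2\rfloor$. Therefore
$$k\ge S(h)-(h-n)\ge S(n).$$

**Step 5: the case of even $q$.** Here $-u_0=u_q\equiv u_0$. So $w\in\Lambda$, and all the $u_i$ are congruent to $u_0$. It follows that every $t_j$ lies in $\Lambda$. Hence $r=0$ and $q=m=2n$.

The coset $-w+\Lambda=\Lambda$ now contains $0$ and every $a_i$. None of these points has the form $-a_l$, because the $a_i$ are nonzero and pairwise nonparallel. Since $0$ and $a_i$ are adjacent vertices of $\Pi(a_i,a_j)$, each pair $i<j$ contributes a further $1/2$ to (6), beyond the terms kept in (7). As $n\ge2$,
$$k\ge\frac{n^3-n}3+\frac12\binom{2n}2\ge\frac{n^3-n}3+\frac{n(n+1)}2=S(n).\qquad∎$$

## 4. Polygons attaining the bound

**Proposition 6.** *For $n\ge1$ and $m\in\{2n,2n+1\}$, there is a $P_{2m}$ such that $P_{2m}+\mathbb Z^2$ is an $S(n)$-fold tiling.*

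*Proof.* Fix $\beta$ with $\frac12<\beta<\frac n{2n-1}$. For $\alpha\ge0$ put
$$g_{2i+1}=(\beta,\ i-\alpha)\quad(0\le i\le n),\qquad g_{2i+2}=(1-\beta,\ i+\alpha)\quad(0\le i<n).$$
When $\alpha=0$, the slopes of $g_1,\dots,g_{2n+1}$ are
$$0=0<\frac1\beta<\frac1{1-\beta}<\frac2\beta<\dots<\frac n\beta .$$
For small $\alpha>0$ they are strictly increasing. Take $\alpha=0$ if $m=2n$, and a small $\alpha>0$ if $m=2n+1$. Put
$$u_0=-\tfrac12\sum_i g_i,\qquad u_i=u_0+g_1+\dots+g_i,\qquad P=u_0+\sum_i[0,g_i].$$
Then $P=-P$ has exactly $2m$ sides.

Every sum $g_i+g_{i+1}$ lies in $\mathbb Z^2$. Also
$$u_0+u_1=-(g_2+\dots+g_{2n+1}),\qquad (u_i+u_{i+1})-(u_{i-1}+u_i)=g_i+g_{i+1}.$$
Hence $u_{i-1}+u_i\in\mathbb Z^2$ for all $i$. This verifies (1) for every edge except $[u_0,u_2]$ in the case $\alpha=0$. For that edge, $e_1=(1,0)$ and $t_1=(u_0+u_1)+g_2\in\mathbb Z^2+\mathbb Re_1$. So $P+\mathbb Z^2$ is a multiple tiling, with multiplicity $\operatorname{area}(P)$.

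For $0\le i<n$ put $b_i=g_{2i+1}+g_{2i+2}=(1,2i)$. Then
$$\det(b_i,b_j)=2(j-i),\qquad\det(g_{2i+1},g_{2i+2})=(2\beta-1)i+\alpha,\qquad\det(b_i,g_{2n+1})=n-\alpha-2\beta i .$$
By (3),
$$\operatorname{area}(P)=\sum_{0\le i<j<n}2(j-i)+\sum_{0\le i<n}(n-i)=\frac{n^3-n}3+\frac{n(n+1)}2=S(n).\qquad∎$$

## 5. From translative tilings to lattice tilings

Throughout this section $m\ge3$. We first split an arbitrary multiple tiling into tilings invariant under lattices of a special kind. We then replace each part by a lattice tiling of the same multiplicity.

### 5.1. Balanced weights

A *weight* is a function $F:\mathbb R^2\to\mathbb R$ with locally finite support. We identify it with the measure $\sum_xF(x)\delta_x$. Call $F$ *balanced* if $F*\mathbf 1_P$ is constant almost everywhere. Multiple tilings correspond to the nonzero balanced weights with values in $\mathbb Z_{\ge0}$.

Write $T_uF(x)=F(x-u)$, and let $\sigma_j$ be arc length measure on $E_j$. The next lemma is the usual cancellation of opposite edges (compare [2, 4]).

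**Lemma 7.** *A weight $F$ is balanced if and only if*
$$\big((1-T_{t_j})F\big)*\sigma_j=0\qquad(1\le j\le m). \tag{8}$$
*In that case*
$$(1-T_{e_j})(1-T_{t_j})F=0\qquad(1\le j\le m). \tag{9}$$

*Proof.* Let $\nu_j$ be the inner unit normal of $E_j$. In the sense of distributions,
$$\nabla(F*\mathbf 1_P)=\sum_{j=1}^m\nu_j\,\big((1-T_{-t_j})F\big)*\sigma_j .$$
The $j$th summand is a measure without atoms, carried by countably many lines parallel to $e_j$. So the summands are mutually singular, and the gradient vanishes if and only if each summand does. After translation by $t_j$, this is (8).

The derivative of $\sigma_j$ in the direction $e_j$ is a nonzero multiple of $\delta_{v_{j-1}}-\delta_{v_j}$. Differentiating (8) therefore gives (9). ∎

### 5.2. The groups $\Lambda_\varepsilon$

A *sign vector* is an $\varepsilon=(\varepsilon_0,\dots,\varepsilon_{m-1})\in\{\pm1\}^m$ with $\varepsilon_0=1$. Let $\Lambda_\varepsilon$ be the group generated by the vectors $\varepsilon_iv_i-v_0$. Let $\Gamma$ be the group generated by all $v_i\pm v_j$, including those with $i=j$. These groups need not be discrete. They have the following properties.

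**(a)** A subgroup of $\mathbb R^2$ contains one of $e_j,t_j$ for every $j$ if and only if it contains some $\Lambda_\varepsilon$. Indeed, both conditions say that every vertex is congruent to $v_0$ or $-v_0$ modulo the subgroup.

**(b)** $\Gamma=\Lambda_\varepsilon+\mathbb Zw$. Indeed, each $v_i\pm v_j$ is congruent to $0$ or $\pm w$ modulo $\Lambda_\varepsilon$.

**(c)** $\Lambda_\varepsilon+\Lambda_\eta=\Gamma$ if $\varepsilon\ne\eta$. Indeed, the sum contains both $v_i-v_0$ and $-v_i-v_0$ for some $i$, so it contains $w$.

**(d)** $\Lambda_\varepsilon$ spans $\mathbb R^2$. Indeed, the $m\ge3$ distinct vertices $\varepsilon_iv_i$ are not collinear.

Property (c) alone does not give a Chinese remainder theorem for three or more subgroups. Here one holds nevertheless.

**Lemma 8.** *If $\Gamma$ is a lattice, the natural map $\Gamma\to\prod_\varepsilon\Gamma/\Lambda_\varepsilon$ is surjective.*

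*Proof.* By (d) the cokernel is a finite abelian group. So it suffices to show, for each prime $p$, that
$$\Gamma/p\Gamma\longrightarrow\prod_\varepsilon\Gamma/(\Lambda_\varepsilon+p\Gamma)$$
is surjective.

Let $\ell_\varepsilon$ be the image of $\Lambda_\varepsilon$ in $\Gamma/p\Gamma\cong\mathbb F_p^2$. By (b), it is either the whole plane or a line not containing the image of $w$. By (c), the lines belonging to different sign vectors are different.

Suppose that $\ell_\varepsilon,\ell_\eta,\ell_\theta$ are lines for three distinct sign vectors. Choose $i$ with $\varepsilon_i\neq\eta_i$. By symmetry we may assume $\theta_i=\varepsilon_i$. Then the image of $\varepsilon_iv_i-v_0$ lies in $\ell_\varepsilon\cap\ell_\theta=\{0\}$, while the image of $-\varepsilon_iv_i-v_0$ lies in $\ell_\eta$. Adding them shows that the image of $-w$ lies in $\ell_\eta$, a contradiction.

So at most two factors of the product are nontrivial. They are quotients of $\mathbb F_p^2$ by different lines, and the map is surjective. ∎

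### 5.3. Splitting a tiling

**Proposition 9.** *Let $P+X$ be a multiple tiling. Then $X$ is the multiset sum of multisets $X_\varepsilon$, indexed by some of the sign vectors, such that for each of these indices $\Lambda_\varepsilon$ is a lattice, $X_\varepsilon$ is $\Lambda_\varepsilon$-invariant, and $P+X_\varepsilon$ is a multiple tiling.*

*Proof.* Let $F$ be the multiplicity function of $X$. By Liu's theorem it is invariant under a lattice $L$. Let $V$ be the space of $L$-invariant weights. Each of them has finite support modulo $L$. Hence a nonzero element of $V$ can be invariant under a vector $u$ only if $u\in\mathbb QL$.

**A decomposition into real weights.** This is a standard averaging argument. If $u$ has finite order $d$ modulo $L$, put $A_u=\frac1d\sum_{i=0}^{d-1}T_{iu}$. Otherwise put $A_u=0$. These operators on $V$ commute with each other and with translations, and they preserve balanced weights. Moreover, $A_u$ is a projection onto the kernel of $1-T_u$ in $V$.

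By (9), $(1-A_{e_j})(1-T_{t_j})F=0$. So $(1-A_{e_j})F$ is invariant under $t_j$, while $A_{e_j}F$ is invariant under $e_j$. Expand
$$F=\prod_{j=1}^m\big(A_{e_j}+(1-A_{e_j})\big)F .$$
Each of the $2^m$ terms is balanced and, for every $j$, is invariant under $e_j$ or $t_j$. By (a) we can group the terms as
$$F=\sum_{\varepsilon\in\mathcal E}G_\varepsilon ,$$
where $\mathcal E$ is a set of sign vectors and each $G_\varepsilon\in V$ is nonzero, balanced and $\Lambda_\varepsilon$-invariant.

For $\varepsilon\in\mathcal E$, the group $\Lambda_\varepsilon$ is a finitely generated subgroup of $\mathbb QL$. By (d) it is a lattice. If $|\mathcal E|=1$, we are done. Otherwise (c) gives $\Gamma\subset\mathbb QL$, so $\Gamma$ is a lattice and Lemma 8 applies.

**Making the summands nonnegative and integral.** Each $G_\varepsilon$ takes finitely many values on a coset of $\Gamma$. Put
$$\mu_\varepsilon(x)=\min_{y\in x+\Gamma}G_\varepsilon(y),\qquad F_\varepsilon=G_\varepsilon-\mu_\varepsilon,\qquad\mu=\sum_{\varepsilon\in\mathcal E}\mu_\varepsilon .$$
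The function $\mu_\varepsilon$ is a minimum of finitely many translates of $G_\varepsilon$, so it is a weight. It is $\Gamma$-invariant and every $t_j$ lies in $\Gamma$, so it is balanced by (8). Hence $F_\varepsilon$ is nonnegative, balanced and $\Lambda_\varepsilon$-invariant, and $F=\mu+\sum_\varepsilon F_\varepsilon$.

Fix $x\in\mathbb R^2$ and $\varepsilon\in\mathcal E$. By Lemma 8 there is a point $y\in x+\Gamma$ with $G_\eta(y)=\mu_\eta(x)$ for all $\eta\in\mathcal E$. By the same lemma there is a point $z\in x+\Lambda_\varepsilon$ with $G_\eta(z)=\mu_\eta(x)$ for all $\eta\ne\varepsilon$. Then
$$\mu(x)=F(y)\in\mathbb Z_{\ge0},\qquad F_\varepsilon(x)=F(z)-F(y)\in\mathbb Z .$$
Add $\mu$ to one of the $F_\varepsilon$ and discard any zero summands. The remaining weights define the required multisets. ∎

### 5.4. Replacing each part by a lattice

Let $\Lambda$ be a lattice containing one of $e_j,t_j$ for every $j$. Put $\mathbb T=\mathbb R^2/\Lambda$ and $J=\{j:t_j\notin\Lambda\}$. For $j\in J$ we have $e_j\in\Lambda$, and by (a),
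$$t_j=e_j+2v_{j-1}\equiv\pm w\pmod\Lambda .$$
For $j\in J$, choose a linear functional $f_j$ with $f_j(e_j)=0$ and $f_j(\Lambda)=\mathbb Z$. It induces a homomorphism $\pi_j:\mathbb T\to\mathbb R/\mathbb Z$.

**Proposition 10.** *For a positive integer $N$, the following are equivalent.*

(i) *There is a multiple tiling $P+X$ in which $X$ consists of $N$ cosets of $\Lambda$, counted with multiplicity.*

(ii) *$N\pi_j(w)=0$ for all $j\in J$.*

(iii) *There is a lattice $\Lambda'\supset\Lambda$ with $[\Lambda':\Lambda]=N$ such that $P+\Lambda'$ is a multiple tiling.*

*Proof.* The implication (iii)⇒(i) is trivial.

(i)⇒(ii). Let $x_1,\dots,x_N\in\mathbb T$ be the cosets, and let $j\in J$. By (8), the finite measure $\sum_i\delta_{x_i}*\sigma_j$ on $\mathbb T$ is invariant under translation by $t_j$. Push it forward by $\pi_j$, which is constant on $E_j$. We find that the multiset $\{\pi_j(x_1),\dots,\pi_j(x_N)\}$ is invariant under translation by $\pi_j(t_j)=\pm\pi_j(w)$. Comparing the sums of its elements before and after this translation gives $N\pi_j(w)=0$.

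(ii)⇒(iii). If $J=\emptyset$, any lattice containing $\Lambda$ with index $N$ satisfies (1). Assume $J\ne\emptyset$, and choose coordinates in which $\Lambda=\mathbb Z^2$. The $f_j$ are then primitive integral linear forms.

Let $p$ be a prime and let $p^a$ be the exact power of $p$ dividing $N$. We construct a subgroup $H_p\subset\mathbb T$, of order dividing $p^a$, such that $\pi_j(H_p)$ contains the $p$-primary component of $\pi_j(w)$ for every $j\in J$. There are two cases.

* Suppose the forms $f_j$, $j\in J$, are all proportional modulo $p$. They are nonzero modulo $p$, so some $z\in\mathbb Z^2$ has $p\nmid f_j(z)$ for all $j\in J$. Let $H_p$ be generated by $z/p^a$. Then $\pi_j(H_p)=p^{-a}\mathbb Z/\mathbb Z$, which suffices by (ii).

* Suppose two of the forms, $f_i$ and $f_l$, are independent modulo $p$. The kernel of $(\pi_i,\pi_l):\mathbb T\to(\mathbb R/\mathbb Z)^2$ has order $D=|\det(f_i,f_l)|$, which is prime to $p$. By (ii) it contains $Nw$, so $DNw=0$ in $\mathbb T$. Thus $w$ has finite order, and its $p$-primary component has order dividing $p^a$. Let $H_p$ be generated by this component.

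The group $H=\sum_{p\mid N}H_p$ has order dividing $N$, and $\pi_j(w)\in\pi_j(H)$ for all $j\in J$. Since $\mathbb T/H$ is a torus, we can enlarge $H$ to a subgroup of order exactly $N$. Let $\Lambda'$ be the preimage of this subgroup in $\mathbb R^2$.

For $j\in J$ we have $f_j(t_j)\in f_j(\Lambda')$, that is, $t_j\in\Lambda'+\mathbb Re_j$. We also have $e_j\in\Lambda'$. For $j\notin J$ we have $t_j\in\Lambda'$. So $\Lambda'$ satisfies (1). ∎

### 5.5. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* If $P$ is not a centrally symmetric polygon, both sets are empty. If $P$ is a parallelogram, both consist of all positive integers. So assume $P=P_{2m}$ with $m\ge3$.

Call $\varepsilon$ *admissible* if $\Lambda=\Lambda_\varepsilon$ is a lattice and the associated element $(\pi_j(w))_{j\in J}$ of $(\mathbb R/\mathbb Z)^J$ has finite order. Denote this order by $N_\varepsilon$, with $N_\varepsilon=1$ if $J=\emptyset$, and put
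$$k_\varepsilon=N_\varepsilon\,\frac{\operatorname{area}(P)}{\det\Lambda_\varepsilon}.$$
Suppose $\Lambda_\varepsilon$ is a lattice. By Proposition 10, a $\Lambda_\varepsilon$-invariant multiple tiling exists if and only if $\varepsilon$ is admissible. In that case the multiplicities of such tilings are exactly the positive multiples of $k_\varepsilon$, and each is attained by a lattice tiling.

By (1), (a) and (d), every lattice tiling is invariant under some lattice $\Lambda_\varepsilon$. By Proposition 9, every translative tiling is a superposition of tilings each invariant under some lattice $\Lambda_\varepsilon$. Conversely, a superposition of multiple tilings is a multiple tiling. Hence, with $\varepsilon$ ranging over the admissible sign vectors,
$$\mathcal K^*(P)=\bigcup_\varepsilon k_\varepsilon\mathbb Z_{>0},\qquad\mathcal K(P)=\Big(\sum_\varepsilon k_\varepsilon\mathbb Z_{\ge0}\Big)\setminus\{0\}. \tag{10}$$
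This proves the theorem, and shows that $\tau(P)=\tau^*(P)=\min_\varepsilon k_\varepsilon$. ∎

*Proof of Theorem 1.* By Theorem 2 and Proposition 4,
$$\tau(P_{2m})=\tau^*(P_{2m})\ge S(\lfloor m/2\rfloor).$$
Proposition 6 shows that the bound is attained. ∎

## 6. Proof of Theorem 3

The set $\mathcal K^*(P)$ is closed under taking positive multiples, as one sees by passing to a larger lattice. Parallelograms and centrally symmetric hexagons are lattice tiles, so they have lattice tilings of every multiplicity.

For any other convex domain, Theorem 1 shows that every element of $\mathcal K^*(P)$ is at least $5$. By Theorem 2, an element $k\le10$ of $\mathcal K(P)$ therefore either lies in $\mathcal K^*(P)$ or equals $5+5$ with $5\in\mathcal K^*(P)$. In the second case $10\in\mathcal K^*(P)$ as well. This proves the first assertion.

For the second, let $P=-P$ be the octagon with
$$v_0=(\tfrac12,-3),\quad v_1=(\tfrac52,-3),\quad v_2=(\tfrac52,0),\quad v_3=(\tfrac32,2),\quad v_4=-v_0 .$$
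Its edge data are as follows.

| $j$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $e_j$ | $(2,0)$ | $(0,3)$ | $(-1,2)$ | $(-2,1)$ |
| $t_j$ | $(3,-6)$ | $(5,-3)$ | $(4,2)$ | $(1,5)$ |

By (3), its area is $6+4+2+3+6+3=24$. Let $L_s=\{(x,y)\in\mathbb Z^2: s\mid x+y\}$, a lattice of determinant $s$. Condition (1) holds for $s=1,2,3$:

* $L_1$ contains every $t_j$.
* $L_2$ contains $t_2,t_3,t_4$, $e_1$ and $t_1+\frac12e_1=(4,-6)$.
* $L_3$ contains $t_1,t_3,t_4$, $e_2$ and $t_2+\frac13e_2=(5,-2)$.

These lattice tilings have multiplicities $24$, $12$ and $8$. Superposing the last two gives a $20$-fold translative tiling. If one of them is shifted generically, no translate is repeated.

Suppose $20\in\mathcal K^*(P)$. By (10), $k_\varepsilon\mid20$ for some admissible $\varepsilon$. Since $\Lambda_\varepsilon\subset\Gamma\subset\mathbb Z^2$, the $24$-fold tiling $P+\mathbb Z^2$ is $\Lambda_\varepsilon$-invariant, so $k_\varepsilon\mid24$ too. Hence $\tau(P)\le k_\varepsilon\le4$, which contradicts Theorem 1. ∎

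## References

1. G. E. Andrews, A lower bound for the volume of strictly convex bodies with many boundary lattice points, *Trans. Amer. Math. Soc.* 106 (1963), 270–279.
2. U. Bolle, On multiple tiles in $E^2$, in *Intuitive Geometry*, Colloq. Math. Soc. J. Bolyai 63, North-Holland, 1994.
3. N. Gravin, S. Robins and D. Shiryaev, Translational tilings by a polytope, with multiplicity, *Combinatorica* 32 (2012), 629–649.
4. M. N. Kolountzakis, On the structure of multiple translational tilings by polygonal regions, *Discrete Comput. Geom.* 23 (2000), 537–553.
5. B. Liu, Periodic structure of translational multi-tilings in the plane, *Amer. J. Math.* 143 (2021); arXiv:1809.03440.
6. Q. Yang, On multiple translative tiling in the plane, arXiv:1809.04272.
7. Q. Yang and C. Zong, Multiple translative tilings in Euclidean spaces, arXiv:1711.02514.
8. Q. Yang and C. Zong, Characterization of the two-dimensional five-fold translative tiles, arXiv:1712.09732.
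9. C. Zong, Characterization of the two-dimensional five-fold lattice tiles, arXiv:1712.01122.
10. C. Zong, Characterization of the two-dimensional six-fold lattice tiles, arXiv:1904.06911.
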